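\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bp}{\begin{proof}}
\newcommand{\ep}{\end{proof}}
\def\A{{\mathbb A}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\KO{{\rm KO}}
\def\dKO{\widehat{\rm KO}{}}
\def\Cl{{\rm Cl}}
\def\Ph{{\rm Ph}}
\def\Ind{{\rm Ind}}
\def\Index{{\rm Index}}
\def\cs{{\rm cs}}
\def\sgn{{\rm sgn}}
\def\sTr{{\sf sTr}}
\def\Rep{{\sf Rep}}
\def\Map{{\sf Map}}
\def\EFT{\hbox{-{\sf EFT}}}
\def\eft{\hbox{-{\sf eft}}}
\def\fin{{\rm fin}}
\def\ctimes{\mathbin{\widehat\otimes}}

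\begin{document}

\title[The differential index of a $1|1$-Euclidean field theory]{The differential index of an arbitrary $1|1$-dimensional Euclidean field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real $1|1$-dimensional Euclidean field theory over a manifold has a families index in differential KO-theory. Berwick-Evans constructed such an index for reflection positive theories on bundles of nuclear Fr\'echet spaces that admit smooth energy cutoffs. We prove that cutoffs always exist, and we remove both reflection positivity and the restrictions on the state spaces. For theories defined on nearly constant superpaths, we show that the differential index takes every value and determine when two theories have the same index.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A conjecture of Stolz and Teichner predicts that $1|1$-dimensional Euclidean field theories of degree $n$ over a manifold $M$ are cocycles for $\KO^n(M)$ \cite{ST04,ST11}. Berwick-Evans constructed a cocycle map, with values in the differential refinement $\dKO^n(M)$, by restricting a theory to the nearly constant superpaths in $M$ \cite[Theorem~1.1 and Corollary~1.12]{BE}. His map is defined on theories with a real structure that satisfy three assumptions:
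\begin{enumerate}
\item[(a)] the state spaces form a locally trivial bundle of nuclear Fr\'echet spaces, whereas \cite{ST11} allows any sheaf of complete locally convex spaces;
\item[(b)] the theory is reflection positive;
\item[(c)] the theory is infinitesimally generated and admits smooth energy cutoffs \cite[Definition~7.1]{BE}.
\end{enumerate}
As in \cite{BE}, we write $1|1\EFT^n(M)$ for the real field theories satisfying (a) and (b), and $1|1\eft^n(M)$ for the real trace class representations of nearly constant superpaths satisfying (a), (b) and (c).

This paper removes all three assumptions. Let $\Rep^n(M)$ be the groupoid of real, degree $n$, trace class representations of nearly constant superpaths on arbitrary sheaves (Definition~\ref{defn:rep}). We call a representation \emph{positive} if it satisfies (a) and (b). Throughout, $n$ is any integer and $M$ need not be compact.

\begin{thm}\label{thm:cutoffs}
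Every real degree $n$ field theory over $M$ restricts to an object of $\Rep^n(M)$. Each $E\in\Rep^n(M)$ determines an open cover $\{U_\lambda\}_{\lambda>0}$ of $M$ and canonical decompositions
\[
E|_{U_\lambda}=E^{<\lambda}\oplus E^{>\lambda}
\]
into representations with energies below and above $\lambda$, where $E^{<\lambda}$ is locally free of finite rank. If $E$ is positive, then it satisfies (c). In particular, the cocycle map of \cite[Corollary~1.12]{BE} is defined on all of $1|1\EFT^n(M)$.
\end{thm}

We say that $E$ is \emph{massive} if all its energies are positive. For positive $E$ this means that the renormalization group flow sends $E$ to zero \cite[Lemma~7.9]{BE}. Let $\Ph(E)$ be the part of the partition function of $E$ in degrees congruent to $n$ mod $4$. A massive $E$ has an eta form $\eta(E)$, defined modulo exact forms, with $d\eta(E)=\Ph(E)$. Write $\iota$ for the structure map from forms modulo exact forms to $\dKO^n(M)$.

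\begin{thm}\label{thm:index}
There is a unique map on isomorphism classes
\[
\Index\colon\Rep^n(M)\longrightarrow\dKO^n(M),
\]
natural in $M$ and additive under direct sums, with the following properties.
\begin{enumerate}
\item The curvature of $\Index(E)$ is $\Ph(E)$.
\item If $E$ is massive, then $\Index(E)=\iota(\eta(E))$.
\item On families of twisted Dirac operators on a sphere, $\Index$ is the differential analytic index, normalized as in \S\ref{sec:Dirac}.
\end{enumerate}
Hence every real degree $n$ field theory over $M$ has an index in $\dKO^n(M)$.
\end{thm}

The last theorem describes the image and the fibers of this map. A \emph{concordance} is an object of $\Rep^n(M\times\R)$ identified, outside $M\times(-R,R)$ for some $R$, with the pullbacks of two objects over $M$. A \emph{stable concordance} from $E_0$ to $E_1$ is a concordance $C$ from $E_0\oplus N_0$ to $E_1\oplus N_1$, where $N_0$ and $N_1$ are massive. Its \emph{Chern--Simons form}, taken modulo exact forms, is
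\begin{equation}\label{eq:cs}
\cs(C)=\int_\R\Ph(C)+\eta(N_0)-\eta(N_1).
\end{equation}

\begin{thm}\label{thm:complete}
Every class in $\dKO^n(M)$ is the index of a positive representation. Two objects of $\Rep^n(M)$ have the same index in $\dKO^n(M)$ if and only if they are joined by a stable concordance whose Chern--Simons form is exact. If both objects are positive, the stable concordance can be chosen positive.
\end{thm}

By Theorem~\ref{thm:cutoffs} and \cite[Proposition~7.3]{BE}, every positive representation defines an object of $1|1\eft^n(M)$. Thus Theorem~\ref{thm:complete} refines the surjection onto $\KO^n(M)$ in \cite[Remark~1.16]{BE} to a presentation of $\dKO^n(M)$. Stabilization cannot be avoided for positive representations, since the rank of a bundle is a concordance invariant.

\subsection{The main idea}

An interval of positive length is the composite of a right elbow and a left elbow. Consequently the time evolution operator $\rho_t$ of a field theory is a sum of rank one operators that converges with all its derivatives along $M$. Locally this gives a factorization $\rho_t=ab$ through a trivial Hilbert bundle. The opposite composite $ba$ is a norm-smooth family of compact operators with the same nonzero spectrum. Its Riesz projections transfer back to the state space and give the energy cutoffs. This argument needs no inner product, ellipticity or local triviality.

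The same factorization replaces two other tools that are missing in general. It gives traces without an approximation property. It also gives a substitute for Getzler rescaling on a sheaf that is not graded by form degree, and hence eta forms.

The cutoff bundles determine a class $\Ind(E)\in\KO^n(M)$. We show that this class vanishes exactly when $E$ becomes massive after adding one fixed massive theory and making a finite rank perturbation. This is a converse to the last assertion of \cite[Theorem~1.1]{BE}. It lets us compare any theory with a family of Dirac operators, and the differential index is defined through this comparison.

\subsection{Technical overview}

Field theories are taken in the sense of \cite{ST11}. As in \cite[Hypothesis~5.9]{BE}, the degree $n$ twist is by definition the one determined by the $n$th Clifford algebra, with its standard real structure. The bordism category enters only through Proposition~\ref{prop:restrict} and the identification of the partition function in \S\ref{sec:traces}. All other arguments concern Definition~\ref{defn:rep}.

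\begin{rmk}
Spaces of $1|1$-dimensional theories that represent K-theory were constructed in \cite{ST04,HST,Cheung,Ulrickson}. The closest antecedents of Theorem~\ref{thm:complete} are the models for complex differential K-theory of Bunke--Schick \cite{BS09} and Gorokhovsky--Lott \cite{GL}. Their cycles are self-adjoint families together with an auxiliary differential form. Models without the auxiliary form are due to Simons--Sullivan \cite{SS} and Tradler--Wilson--Zeinalian \cite{TWZ}.
\end{rmk}

\begin{rmk}
Several of our methods are borrowed. Nuclear maps over an algebra of functions were used to prove finiteness theorems by Kiehl--Verdier and Houzel \cite{KV,Houzel}. Our traces are a version of the trace pairing of \cite{ST12}. Making a family of index zero invertible by a finite rank perturbation goes back to Melrose--Piazza \cite{MP}; see \cite{Wahl} for Hilbert modules and \cite{Prokhorova} for noncompact bases.
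\end{rmk}

\begin{rmk}
Like \cite[Theorem~1.1]{BE}, Theorem~\ref{thm:complete} is a statement about nearly constant superpaths. We do not prove that the representations and concordances it provides extend to the full bordism category. The existence of cutoffs and of the index applies to full field theories by restriction.
\end{rmk}

\subsection*{Outline}
In \S\ref{sec:reps} we define trace class representations and extract one from a field theory. In \S\ref{sec:cutoffs} we construct cutoffs and eta forms and prove Theorem~\ref{thm:cutoffs}. The $\KO$-valued index and its vanishing are studied in \S\ref{sec:index}. Theorems~\ref{thm:index} and~\ref{thm:complete} are proved in \S\ref{sec:diff}.

\section{Trace class representations of superpaths}\label{sec:reps}

\subsection{Definitions}

Let $\Omega$ be the sheaf of real differential forms on $M$, so that $\Omega\otimes\C$ is the structure sheaf of $\Map(\R^{0|1},M)$. Let $\deg$ be the derivation multiplying $j$-forms by $j$. An \emph{$\Omega$-module} is a sheaf of $\Z/2$-graded complete Hausdorff locally convex spaces with a jointly continuous action of $\Omega$. An \emph{operator} is a continuous $\R$-linear map of sheaves. Brackets denote supercommutators, and $\varepsilon$ is the grading involution.

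The algebra $\Cl_n$ has $|n|$ odd anticommuting generators, of square $-1$ if $n\ge0$ and $+1$ if $n<0$. Let $\Gamma$ be $2^{-|n|/2}$ times their product, and put $\sTr_n(T)=\sTr(\Gamma T)$. A \emph{module map} is an operator that supercommutes with both $\Omega$ and $\Cl_n$. By \emph{averaging} an operator we mean averaging over the finite group generated by $\varepsilon$ and the Clifford generators, with the signs that make it Clifford linear of the desired parity.

\begin{defn}\label{defn:nuclear}
An even module map $K$ on $\V$ is \emph{nuclear} if every point has a neighborhood $U$ on which
\begin{equation}\label{eq:nuclear}
Kv=\sum_i c_i^2\,v_i\,\phi_i(v).
\end{equation}
Here $(c_i)\in\ell^2$, the $v_i$ form a bounded subset of $\V(U)$, and the $\phi_i\colon\V(U)\to\Omega(U)$ are equicontinuous and $\Omega(U)$-linear. For each $i$ we require $v_i$ and $\phi_i$ to be homogeneous of the same parity.
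\end{defn}

\begin{defn}\label{defn:rep}
An object $E=(\V,\A,\rho)$ of $\Rep^n(M)$ consists of an $\Omega$-module $\V$ with a $\Cl_n$-action, an odd Clifford linear operator $\A$ with $[\A,\omega]=d\omega$ for $\omega\in\Omega$, and even module maps $\rho_t$, $t\ge0$, that commute with $\A$. We require:
\begin{enumerate}
\item $v\mapsto(t\mapsto\rho_tv)$ is a continuous map $\V(U)\to C^\infty(\R_{\ge0};\V(U))$ for each open $U$;
\item $\rho_0=1$, $\rho_s\rho_t=\rho_{s+t}$ and $\partial_t\rho_t=-\A^2\rho_t$;
\item $\rho_t$ is nuclear for $t>0$.
\end{enumerate}
We call $E$ \emph{positive} if $\V=\Omega(-;V)$ for a bundle $V$ of nuclear Fr\'echet spaces with a smooth inner product, for which $\varepsilon$ and the Clifford generators are isometries and $\A$ is self-adjoint. The last condition means that the connection $\A^{[1]}$ is metric and that, for $j\ne1$, the coefficients of the $j$-form component $\A^{[j]}$ are symmetric if $j\equiv0,3$ and skew if $j\equiv1,2$ mod $4$.
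\end{defn}

Condition (3) is our precise reading of ``trace class'' for a family; see Remark~\ref{rmk:fiberwise}. Differentiating $\rho_{t-s}u(s)$ in $s$ shows that every smooth curve $u$ of sections satisfies Duhamel's formula
\begin{equation}\label{eq:Duhamel}
u(t)=\rho_tu(0)+\int_0^t\rho_{t-s}(\partial_s+\A^2)u(s)\,ds.
\end{equation}
So solutions of the heat equation are unique, and $\rho_t=e^{-t\A^2}$ is determined by $\A$.

Representations can be added, and glued over open covers. They pull back along smooth maps by completed extension of scalars, and so do the expansions \eqref{eq:nuclear}. The pullback to a point $m$ is a complete locally convex space $V_m$, on which $\A$ induces an odd operator $D_m$.

\begin{ex}\label{ex:N}
Consider finite-dimensional graded Euclidean $\Cl_n$-modules equipped with an odd, symmetric, Clifford linear involution. Fix one, $(S,F_0)$, that contains every irreducible one. Let $N_\infty$ be the trivial bundle of rapidly decreasing sequences $(v_l)_{l\ge1}$ in $S$, with $\A=d+{\rm diag}(lF_0)$. This is a positive representation. We write $(\cH_0,F_0)$ for the Hilbert completion of its fiber with the diagonal involution.
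\end{ex}

\subsection{Restricting a field theory}

\begin{prop}\label{prop:restrict}
A real degree $n$ field theory over $M$ restricts to an object of $\Rep^n(M)$.
\end{prop}

\bp
The theory assigns complex $\Omega$-modules $\V_\pm$ with Clifford actions to the two superpoints. Its value on positively oriented nearly constant superpaths has the form $\rho_t-\theta B_t$ and is smooth in $t$. Here $\rho_t$ is a module map, and $\A=B_0$ is Clifford linear with $[\A,\omega]=d\omega$. This is the computation in \cite[Proposition~6.20]{BE}, which uses only the module structure. Composition of superpaths gives
\[
(\rho_s-\theta' B_s)(\rho_t-\theta B_t)=\rho_{s+t}+\theta'\theta\,\partial_t\rho_{s+t}-(\theta'+\theta)B_{s+t}.
\]
Comparing coefficients yields $B_t=\A\rho_t=\rho_t\A$ and condition (2).

The left elbow of length zero gives a jointly continuous $\Omega$-bilinear pairing $L$ of $\V_+$ with $\V_-$. The right elbow of length $t>0$ gives a section $R_t$ of $\V_-\ctimes_\Omega\V_+$. (We evaluate both on the unit of the Clifford algebra.) The factorization of an interval into elbows \cite[Proposition~4.15 and Corollary~5.11]{BE} says that
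\begin{equation}\label{eq:elbows}
\rho_tv=(L\otimes1)(v\otimes R_t).
\end{equation}

Fix a small open set $U$. Since $\Omega(U)$ is metrizable, we can choose countably many continuous seminorms on $\V_\pm(U)$ for which $L$ and the module multiplications are still continuous. Let $\W_\pm$ be the resulting Fr\'echet completions. By \eqref{eq:elbows}, the image of $R_t$ in $\W_-\ctimes_{\Omega(U)}\V_+(U)$ defines a continuous $\Omega(U)$-linear map $\tilde\rho_t\colon\W_+\to\V_+(U)$ through which $\rho_t$ factors.

The space $\W_-\ctimes_{\Omega(U)}\W_+$ is a quotient of the projective tensor product of two Fr\'echet spaces. By Grothendieck's theorem \cite[III.6.4]{Schaefer}, the image of $R_t$ in it is a series $\sum c_i^2\,w_i^-\otimes w_i^+$, with $(c_i)\in\ell^2$ and $w_i^\pm\to0$. Therefore
\[
\rho_{2t}v=\sum_i c_i^2\,L(v,w_i^-)\,\tilde\rho_t(w_i^+).
\]
The functionals $L(-,w_i^-)$ are equicontinuous and the vectors $\tilde\rho_t(w_i^+)$ are bounded. Let $\V$ be the fixed subsheaf of the real structure on $\V_+$. Splitting each vector and functional into homogeneous real and imaginary parts gives \eqref{eq:nuclear}.
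\ep

\subsection{Traces and the partition function}\label{sec:traces}

An expansion \eqref{eq:nuclear} gives $K=ab$, where
\[
b\colon\V(U)\to\Omega(U;\ell^2),\quad bv=(c_i\phi_i(v))_i,\qquad
a\colon\Omega(U;\ell^2)\to\V(U),\quad a(\omega_i)=\sum_i c_iv_i\omega_i.
\]
We grade $\ell^2$ by the parities of the $v_i$. The last series converges by the Cauchy--Schwarz inequality, since local Sobolev norms define the topology of $\Omega(U)$.

We make $a$ and $b$ Clifford linear by replacing $\ell^2$ with $\Cl_n\otimes\ell^2$, the map $a$ with $\gamma\otimes x\mapsto\gamma ax$, and $b$ with $2^{-|n|}\sum_\gamma\gamma\otimes b\gamma^{-1}$. The sum is over the monomial basis. The new maps have the same form as the old ones, and we call $(a,b)$ a \emph{factorization} of $K$.

Let $(a,b)$ and $(a',b')$ be factorizations and $Y$ a module map. The matrix entries of $bYa'$ are $c_ic_j'\phi_i(Yv_j')$, and the forms $\phi_i(Yv_j')$ are bounded in $\Omega(U)$. Hence $bYa'$ is a smooth form with values in Hilbert--Schmidt operators. These bounds are uniform when $Y$ runs over an equicontinuous family. This justifies all differentiation and integration under traces below.

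\begin{lem}\label{lem:trace}
For $t>0$ and a module map $Y$ there is a form $\tau_t(Y)\in\Omega(M)$, smooth in $t$, given locally by
\[
\tau_t(Y)=\sTr_n(b\rho_uY\rho_wa)
\]
whenever $\rho_s=ab$ is a factorization, $0<s<t$, and $u,w\ge0$ satisfy $u+w=t-s$. Moreover
\begin{equation}\label{eq:trace}
\tau_t(\rho_uY)=\tau_t(Y\rho_u)=\tau_{t+u}(Y),\qquad d\tau_t(Y)=(-1)^n\tau_t([\A,Y]).
\end{equation}
\end{lem}

\bp
One of $\rho_u,\rho_w$ is nuclear. So the operator under the trace is a product of two Hilbert--Schmidt operators.

Regard $(u,s,w)$ as an arc of length $s$ in a circle of length $t$, with $Y$ inserted at a marked point. Two factorized arcs with disjoint interiors give the same form, because cyclicity gives
\[
\sTr_n\big(b\rho_uY\rho_{w}a'\cdot b'\rho_{w'}a\big)=\sTr_n\big(b'\rho_{w'+s+u}Y\rho_{w}a'\big).
\]
Any two arcs are joined by a finite sequence of arcs in which consecutive ones are disjoint. This proves that $\tau_t(Y)$ is well defined, and it proves the first identity.

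For the second, put $\dot a=\A a-ad$ and $\dot b=db-b\A$. These are odd module maps of the same form as $a$ and $b$, and $\dot ab+a\dot b=[\A,\rho_s]=0$. With $\rho_{t-s}=a'b'$ we have
\[
[d,bY\rho_{t-s}a]=b[\A,Y]\rho_{t-s}a+\dot bYa'b'a+(-1)^{|Y|}bYa'b'\dot a.
\]
The traces of the last two terms add up to $\sTr_n(b'(a\dot b+\dot ab)Ya')=0$. The sign $(-1)^n$ comes from moving $d$ past $\Gamma$.
\ep

Differentiating the first identity in $u$ gives
\begin{equation}\label{eq:tracedot}
\tau_t(\A^2Y)=\tau_t(Y\A^2)=-\partial_t\tau_t(Y).
\end{equation}
The \emph{partition function} of $E$ is the closed form
\[
Z_t(E)=t^{-\deg/2}\tau_t(1).
\]
For a field theory, $\tau_t(1)$ is the value on constant super circles of length $t$. Indeed, that value is obtained by closing up $R_t=(1\otimes ab)R_{t-s}$ with $L$, which gives $\sTr_n(b\rho_{t-s}a)$ by \eqref{eq:elbows}; compare \cite[Proposition~6.44]{BE}.

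Let $\Omega^{\langle j\rangle}(M)$ denote the forms whose degrees are congruent to $j$ mod $4$. We define $\Ph(E)$ as the component of $Z_1(E)$ in $\Omega^{\langle n\rangle}(M)$. It is natural and additive. For positive $E$ it is all of $Z_1(E)$ \cite[Lemma~6.42]{BE}.

\subsection{Finite rank perturbations}

A module map has \emph{finite rank} if it is locally a finite sum $\sum v_i\phi_i$, with continuous $\Omega$-linear functionals $\phi_i$.

\begin{lem}\label{lem:perturb}
Let $E\in\Rep^n(M)$, and let $B$ be an odd module map of finite rank. Then $\A+B$ generates an object $E+B$ of $\Rep^n(M)$, and $E+B$ is concordant to $E$.
\end{lem}

\bp
The map $(\A+B)^2-\A^2=[\A,B]+B^2$ has finite rank. Locally write it as $\alpha\phi$, where $\phi\colon\V\to\Omega\otimes\R^{p|q}$ and $\alpha\colon\Omega\otimes\R^{p|q}\to\V$. By \eqref{eq:Duhamel}, the heat equation for $\A+B$ with initial value $v$ is equivalent to
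\[
u(t)=\rho_tv-\int_0^t\rho_{t-s}\,\alpha\,\phi u(s)\,ds.
\]
Applying $\phi$ gives a Volterra equation for $\phi u$ whose kernel $\phi\rho_{t-s}\alpha$ is a smooth finite matrix of forms. Its Neumann series gives a unique solution, which is smooth and depends continuously on $v$. Put $\rho'_tv=u(t)$. By uniqueness the $\rho_t'$ glue over $M$, are module maps, form a semigroup and commute with $\A+B$.

Expand the smooth curve $s\mapsto\rho_{t-s}\alpha$ on $[0,t]$ in Chebyshev polynomials, as $\sum_l\alpha_lq_l(s)$. The coefficients decrease rapidly and $|q_l|\le1$. Hence
\[
\rho_t'=\rho_t-\sum_l\alpha_l\int_0^tq_l(s)\,\phi\rho_s'\,ds
\]
is nuclear. For the concordance, perturb the pullback of $E$ to $M\times\R$ by $\psi(s)B$, where $\psi$ is a smooth step function from $0$ to $1$.
\ep

\section{Energy cutoffs and eta forms}\label{sec:cutoffs}

\subsection{Splitting off the low energy states}

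The \emph{energies} of $E$ at $m$ are the numbers $-\log|z|$, where $z$ is a nonzero eigenvalue of $\rho_1$ on $V_m\otimes\C$. Let $U_\lambda$ be the set of points at which $\lambda\in\R$ is not an energy.

\begin{prop}\label{prop:split}
The sets $U_\lambda$ are open. At each point only finitely many energies lie below a given number, and the energies are locally bounded below. Over $U_\lambda$ there is a canonical idempotent module map $P_\lambda$ of finite rank, with locally free image, that commutes with every operator commuting with $\rho_1$. Its image has energies less than $\lambda$, and its kernel has energies greater than $\lambda$.

The energies at $m$ are exactly the numbers ${\rm Re}\,\mu^2$, where $\mu$ is an eigenvalue of $D_m$ on $V_m\otimes\C$.
\end{prop}

\bp
Locally choose a factorization $\rho_1=ab$, and put $T=ba$. Let $T_m$ be the value at $m$ of its degree zero part. This is a norm-continuous family of compact operators, and $T_m$ has the same nonzero eigenvalues as $\rho_1$ on $V_m\otimes\C$. This proves the assertions about $U_\lambda$ and the bounds on energies.

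Over $U_\lambda$ the form $z-T$ has a smooth inverse when $|z|=e^{-\lambda}$, because forms of positive degree are nilpotent. Then $z-\rho_1$ has the inverse $z^{-1}(1+a(z-T)^{-1}b)$. Define
\[
P_\lambda=1-\frac1{2\pi i}\oint_{|z|=e^{-\lambda}}(z-\rho_1)^{-1}dz.
\]
This operator is real and independent of the factorization, and it has the stated commutation property.

Let $Q$ be the Riesz idempotent of $T$ for the exterior of the circle. Let $T'$ be the inverse of $T$ on the image of $Q$, extended by zero on the kernel. Evaluating the integral gives $P_\lambda=aT'b$. Thus $P_\lambda^2=P_\lambda$, and $a$ is an isomorphism from the image of $Q$ to the image of $P_\lambda$, with inverse $T'b$. It intertwines $T$ with $\rho_1$. Near $m$, the invertible form $QQ_m+(1-Q)(1-Q_m)$ conjugates $Q$ to the constant finite rank idempotent $Q_m$. So the image of $P_\lambda$ is locally free of finite rank, with energies less than $\lambda$.

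Near any point of $U_\lambda$ there is an $r<e^{-\lambda}$ such that
\begin{equation}\label{eq:decay}
T^k(1-Q)=\frac1{2\pi i}\oint_{|z|=r}z^k(z-T)^{-1}dz=O(r^k),\qquad \rho_{k+1}(1-P_\lambda)=aT^k(1-Q)b.
\end{equation}
The estimate holds in operator norm, for each derivative. Hence the kernel of $P_\lambda$ has energies greater than $\lambda$.

Finally, every eigenvector of $\rho_1$ with nonzero eigenvalue lies in a finite-dimensional $D_m$-invariant subspace, namely $P_\lambda V_m\otimes\C$ for large $\lambda$. On any finite-dimensional $D_m$-invariant subspace, $\rho_1=\exp(-D_m^2)$ by \eqref{eq:Duhamel}. This gives the last assertion.
\ep

Write $p_\lambda$ for the idempotent induced by $P_\lambda$ on the fibers. The spaces $p_\lambda V_m$ form a smooth finite rank bundle $V^{<\lambda}\to U_\lambda$ of Clifford modules, on which $D$ acts smoothly. For $\lambda<\lambda'$ we have $p_\lambda p_{\lambda'}=p_{\lambda'}p_\lambda=p_\lambda$ on $U_\lambda\cap U_{\lambda'}$. The representation is massive on the open subset of $U_0$ where $p_0=0$.

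\subsection{Eta forms}

The usual transgression formula for $Z_t$ uses a lift of $\deg$ to $\V$, which a general $\Omega$-module need not have. We use instead an even Clifford linear operator $\nu$ with
\[
[\nu,\omega]=\deg(\omega)\,\rho_{1/3}\qquad\text{for }\omega\in\Omega.
\]
Locally we may take $\nu=a\deg b$ for a factorization $\rho_{1/3}=ab$. A partition of unity gives a global choice. Since $[\deg,d]=d$, the operator
\[
X=\rho_{1/3}\A-[\nu,\A]
\]
is an odd module map.

\begin{lem}\label{lem:transgress}
For $t\ge1$ we have
\[
\partial_tZ_t=-d\beta_t,\qquad\text{where}\quad\beta_t=\tfrac12(-1)^n\,t^{-(\deg+1)/2}\,\tau_{t-1/3}(X).
\]
\end{lem}

\bp
Put $s=t/3$. Locally choose a factorization $\rho_s=ab$, and put $T=ba$ and $\nu_s=a\deg b$. Then $\tau_t(1)=\sTr_n(T^3)$ and $[\nu_s,\rho_s]=a[\deg,T]b$. Therefore
\[
\deg\tau_t(1)=3\,\sTr_n([\deg,T]T^2)=3\,\tau_s([\nu_s,\rho_s]).
\]
The operator $[\nu_s,\A^2]$ is a module map, and \eqref{eq:Duhamel} gives
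\[
[\nu_s,\rho_s]=-\int_0^s\rho_{s-u}[\nu_s,\A^2]\rho_u\,du.
\]
By \eqref{eq:trace}, $\deg\tau_t(1)=-t\,\tau_{2s}([\nu_s,\A^2])$. The difference $\nu_s-\rho_{s-1/3}\nu$ is a module map, so its commutator with $\A^2$ has trace zero by \eqref{eq:tracedot}. Thus
\[
\deg\tau_t(1)=-t\,\tau_{t-1/3}([\nu,\A^2]).
\]
Now $[\A,X]=2\rho_{1/3}\A^2-[\nu,\A^2]$. Using \eqref{eq:trace} and \eqref{eq:tracedot} again,
\[
(-1)^nd\tau_{t-1/3}(X)=\big(-2\partial_t+t^{-1}\deg\big)\tau_t(1).
\]
Applying $\frac12t^{-\deg/2}$ to both sides proves the lemma.
\ep

Suppose that $E$ is massive, and locally write $\rho_1=ab$ and $T=ba$. For $w\in[0,1]$ and $k\ge2$ we have
\[
\tau_{k+w}(Y)=\sTr_n(bY\rho_wa\cdot T\cdot T^{k-2}).
\]
By \eqref{eq:decay} with $\lambda=0$ and $Q=0$, the form $\tau_t(Y)$ decays exponentially as $t\to\infty$, locally uniformly with all derivatives. Hence
\begin{equation}\label{eq:eta}
d\int_1^\infty\beta_t\,dt=Z_1(E).
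\end{equation}
We define $\eta(E)$ as the class of this integral in $\Omega^{\langle n-1\rangle}(M)/{\rm im}\,d$, discarding the other degrees. Adding a module map $\xi$ to $\nu$ changes $X$ by $[\A,\xi]$, and so changes the integral by an exact form. Thus $\eta(E)$ is well defined. It is natural and additive, since a choice of $\nu$ can be pulled back and summed.

\begin{ex}\label{ex:double}
Put $\Pi E=E\otimes\R^{0|1}$, so that $E\oplus\Pi E=E\otimes\R^{1|1}$. Let $\sigma$ be an odd symmetric involution of $\R^{1|1}$, and let $\kappa\in C^\infty(M)$. Adding the \emph{mass term} $\kappa\sigma$ to the superconnection gives a representation with semigroup $\rho_t\otimes e^{-t(\kappa^2+d\kappa\,\sigma)}$. Its energies are those of $E$ raised by $\kappa^2$, so it is massive when $\kappa$ is a large enough function. Since $1$ and $\sigma$ have supertrace zero, its forms $\Ph$ and $\eta$ vanish. Turning on $\kappa$ over $M\times\R$ gives a stable concordance from $E\oplus\Pi E$ to $0$ with $\cs=0$.
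\end{ex}

\subsection{Proof of Theorem~\ref{thm:cutoffs}}

\bp
The first two assertions are Propositions~\ref{prop:restrict} and~\ref{prop:split}, since $P_\lambda$ commutes with $\A$ and $\rho_t$. Let $E$ be positive. It is infinitesimally generated because $\rho_t=e^{-t\A^2}$. It remains to check the four conditions for smooth index bundles in \cite[\S C.3]{BE}. They then hold also for the superconnection attached to the opposite orientation, which is conjugate to $\A$.

The first three conditions concern the Hilbert completions of the fibers. They ask that the sets $\{m:\lambda\notin{\rm Spec}\,D_m^2\}$ form an open cover, that the spectral subspaces below $\lambda$ form smooth bundles, and that the compressions of $\A^{[1]}$ to these bundles be smooth connections.

Since $D_m$ is symmetric, $\langle\rho_{t-s}v,\rho_sw\rangle$ is independent of $s$. So $\rho_t$ and $p_\lambda$ are symmetric on $V_m$. We now use an argument of Lax \cite{Lax}. Symmetry gives $\|\rho_tv\|^2\le\|v\|\,\|\rho_{2t}v\|$, and by iteration
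\[
\|\rho_tv\|\le\|v\|^{1-2^{-j}}\|\rho_{2^jt}v\|^{2^{-j}}.
\]
Take $v\in\ker p_\lambda$ and $t$ a dyadic rational, and let $j\to\infty$. By \eqref{eq:decay}, $\|\rho_tv\|\le e^{-\lambda t}\|v\|$. For any $v\in V_m$ it follows that $\rho_tp_\lambda v\to\rho_tv$ as $\lambda\to\infty$, while $\rho_tv\to v$ as $t\to0$. Hence the finite-dimensional spaces $V_m^{<\lambda}$ have dense union in the Hilbert completion. So $D_m^2$ is essentially self-adjoint, its spectrum is the set of energies, and its spectral projections are the $p_\lambda$. The first three conditions now follow from Proposition~\ref{prop:split}, with $\nabla^{<\lambda}=p_\lambda\A^{[1]}p_\lambda$.

The fourth condition asks that a Chern--Simons integral converge to a form $\eta_\lambda$ with
\begin{equation}\label{eq:etalambda}
d\eta_\lambda=Z_t(E)-\sTr_n\,e^{-(\nabla^{<\lambda})^2}.
\end{equation}
The path is that of Freed and Lott \cite[\S7]{FL}.\footnote{The display in \cite[\S C.3]{BE} omits the square in the exponent and the rescaling of the degree zero term. We follow the construction in \cite{FL} to which it refers.} It starts from $\A\oplus\nabla^{<\lambda}$ on $V\oplus\Pi V^{<\lambda}$, turns on the odd map $B$ exchanging the two copies of $V^{<\lambda}$, and then follows the Getzler rescaling to infinity.

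By Lemma~\ref{lem:perturb}, the first part of this path is a representation over $U_\lambda\times\R$. Its partition function is closed, so its integral over the path transgresses between the two endpoints. At the second endpoint the degree zero operator is symmetric. It equals $D$ on $\ker p_\lambda$, and its square is $\left(\begin{smallmatrix}D&1\\1&0\end{smallmatrix}\right)^2$ on the two copies of $V^{<\lambda}$. It is therefore injective, and the endpoint is massive.

On a bundle we may take $\nu=\rho_{1/3}\deg$. Then $\beta_t$ is the usual Chern--Simons integrand for the Getzler rescaling. It is defined and satisfies Lemma~\ref{lem:transgress} for all $t>0$, since $1/3$ can be replaced by any positive number. By \eqref{eq:eta} the second part of the integral converges and transgresses to zero. The sum of the two parts satisfies \eqref{eq:etalambda} for $t=1$. For other $t$, add $\int_t^1\beta_u(E)\,du$.
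\ep

\begin{rmk}\label{rmk:fiberwise}
It is not enough that $\rho_t$ be trace class on each fiber. Take $M=\R$, $n=0$, and the bundle of rapidly decreasing sequences in $\R^{1|1}$. Let $\A=d+D$ with $D_x={\rm diag}(l\,h(lx)\sigma)$, where $h$ is smooth, equals $1$ outside $(1,2)$, and has a zero. The heat semigroup is smooth and is nuclear on each fiber. However, every $\lambda>0$ is an energy at points arbitrarily close to $0$, so cutoffs do not exist. By Theorem~\ref{thm:cutoffs}, this family does not come from a field theory.
\end{rmk}

\section{The families index without positivity}\label{sec:index}

We use Kasparov's description of $\KO^n(M,M_0)$ for a closed subset $M_0\subset M$ \cite{K80}, \cite[\S2]{K88}; see also \cite[\S3]{Ebert}. A \emph{cycle} $(\cH,F)$ consists of a separable continuous field of graded real Hilbert spaces with an orthogonal $\Cl_n$-action, and an odd, self-adjoint, Clifford linear operator $F$. One requires that $1-F^2$ vanish over $M_0$ and be \emph{locally compact}, meaning that it restricts to a compact Hilbert module operator over each compact set. The group $\KO^n(M,M_0)$ consists of homotopy classes of cycles. Cycles with $F^2=1$ are called \emph{degenerate} and represent zero.

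\subsection{Construction of the index}

Let $E$ be massive over $M_0$. Put $V_m^\fin=\bigcup_\lambda V_m^{<\lambda}$. Let $\cS$ be the space of sections of $V^\fin$ spanned by the compactly supported smooth sections of the bundles $V^{<\lambda}\to U_\lambda$.

A \emph{cutoff operator} is a sum $\chi=\sum_{\lambda\ge0}f_\lambda p_\lambda$ that vanishes near $M_0$, where $\{f_\lambda\}$ is a locally finite smooth partition of unity with ${\rm supp}f_\lambda\subset U_\lambda$. One exists, since we may take $f_0=1$ near $M_0$. On each fiber, $\chi$ commutes with $D$ and is diagonalizable with finitely many eigenvalues, all in $[0,1]$.

If ${\rm Re}\,\mu^2>0$, then ${\rm Re}\,\mu\ne0$. Let $\sgn(D)$ act on the generalized eigenspace of such a $\mu$ by the sign of ${\rm Re}\,\mu$. On the other generalized eigenspaces $\chi=1$. So
\[
F=(1-\chi)\,\sgn(D)=\sum_\lambda f_\lambda\,\sgn(D)(1-p_\lambda)
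\]
is defined on $V^\fin$. It is real, odd and Clifford linear. It is smooth on each $V^{<\lambda}$, and $F^2=(1-\chi)^2$.

\begin{lem}\label{lem:form}
There is a family $g$ of positive semidefinite symmetric forms on $V^\fin$, smooth on each $V^{<\lambda}$, such that:
\begin{enumerate}
\item $\varepsilon$ and the Clifford generators are isometries, and $\chi$ and $F$ are symmetric;
\item $g$ is definite on the image of $\chi$;
\item for $w\in\cS$ and all sufficiently large $\lambda$, we have $g(w,-)=g(w,p_\lambda-)$ on $U_\lambda$.
\end{enumerate}
For any such $g$, let $\cH$ be the continuous field obtained from $\cS$ by Hausdorff completion. Then $(\cH,F)$ is a cycle.
\end{lem}

\bp
The conditions are preserved by patching with a partition of unity, so we work near a point $m$. Only those indices $\lambda_1<\dots<\lambda_k$ with $m\in{\rm supp}f_{\lambda_i}$ contribute there, and all the $p_{\lambda_i}$ are defined. Decompose $V^{<\lambda_k}$ into $V^{<\lambda_1}$ and the images of the $p_{\lambda_{i+1}}-p_{\lambda_i}$. On the first summand choose a metric invariant under $\varepsilon$ and the Clifford generators. On the others choose a metric invariant under the finite group generated by these and $\sgn(D)$. Take the orthogonal sum and extend it by zero on $\ker p_{\lambda_k}$. This proves existence.

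Now let $g$ be any such family. On each fiber $F$ is symmetric and diagonalizable with eigenvalues in $[-1,1]$. So it extends to a self-adjoint contraction of $\cH$. Since $1-F^2=\chi(2-\chi)$, it suffices to show that $\chi$ is locally compact.

Fix $m$, and let $\lambda$ be the largest index with $f_\lambda(m)>0$. Near $m$ the form $g$ is definite on $V^{<\lambda}$, and $p_\lambda$ is a spectral projection of $\chi$. So $p_\lambda$ is the orthogonal projection onto a finite rank subbundle of $\cH$. Moreover $\|\chi-\chi p_\lambda\|\le\sum_{\lambda'>\lambda}f_{\lambda'}$, and this bound vanishes at $m$. A partition of unity now approximates $\chi$ by finite rank operators, uniformly over any compact set.
\ep

Define $\Ind(E)=[\cH,F]\in\KO^n(M,M_0)$. Two choices of $(\chi,g)$ extend to a choice for the pullback of $E$ to $M\times\R$: interpolate the partitions of unity, and patch the forms as in the lemma. So the class is independent of the choices. The choices can be pulled back and summed. Hence $\Ind$ is natural, additive and concordance invariant, and it vanishes on massive representations.

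If $E$ is positive, we always take $g$ to be the given inner product. Then $F-D(1+D^2)^{-1/2}$ is locally compact, because its norm on $\ker p_\lambda$ tends to zero as $\lambda\to\infty$. For a family of Dirac operators, $\Ind$ is therefore the usual analytic index.

\subsection{Representations of index zero}

\begin{lem}\label{lem:lift}
Suppose that $[\cH,F]=0$ in $\KO^n(M,M_0)$. Then $\cH\oplus\cH_0$ carries an odd, self-adjoint, Clifford linear involution $G$ such that $G-F\oplus F_0$ is locally compact and vanishes over $M_0$.
\end{lem}

\bp
First suppose that $(M,M_0)$ is any compact metrizable pair. Its group is Kasparov's $KKO(\Cl_n,C_0(M\setminus M_0))$. We use the following theorem of Kasparov: a null-homotopic cycle becomes operator homotopic to a degenerate cycle after a degenerate cycle is added \cite[\S6]{K80}; see also \cite[18.5.3]{Blackadar}. By the stabilization theorem, the added cycle may be taken to be $(\cH_0,F_0)$.

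After averaging and taking self-adjoint parts, we obtain a norm-continuous path from $F\oplus F_0$ to an involution $F_1$. Its image in the Clifford linear operators modulo compacts is a path of odd self-adjoint involutions. Two nearby involutions $x,y$ are conjugate by the unitary part of $(1+xy)/2$. This unitary is even and close to $1$, so it lifts to a unitary. Hence $F\oplus F_0$ agrees modulo compacts with $G=uF_1u^*$, for some even Clifford linear unitary $u$. The compact difference extends by zero over $M_0$.

In general, choose a null-homotopy. This is a cycle over $M\times[0,1]$ that is degenerate on $M_0\times[0,1]\cup M\times\{1\}$. Exhaust $M$ by compact sets $X_j\subset{\rm int}\,X_{j+1}$, with $X_0=\emptyset$. Suppose that the required involution for this cycle has been constructed over $X_j\times[0,1]$, using $j$ copies of $\cH_0$. Extend the compact perturbation to $X_{j+1}\times[0,1]$, keeping it zero on $M_0\times[0,1]\cup M\times\{1\}$. The perturbed cycle is degenerate outside
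\[
\big(X_{j+1}\setminus(X_j\cup M_0)\big)\times[0,1).
\]
The algebra of functions vanishing at infinity on this set is contractible, so the relative group is zero. The compact case extends the involution to $X_{j+1}\times[0,1]$, using one more copy of $\cH_0$. Take the union over $j$, restrict to $M\times\{0\}$, and use $\bigoplus_j\cH_0\cong\cH_0$.
\ep

\begin{prop}\label{prop:mass}
Let $E$ be massive over $M_0$. Then $\Ind(E)=0$ in $\KO^n(M,M_0)$ if and only if $(E\oplus N_\infty)+B$ is massive for some odd finite rank module map $B$ that vanishes near $M_0$. If $E$ is positive, then $B$ can be chosen to preserve positivity.
\end{prop}

\bp
If $B$ exists, the concordance of Lemma~\ref{lem:perturb} shows that the index vanishes.

For the converse, replace $E$ by $E\oplus N_\infty$. Choose a cutoff operator $\chi$ for it, and take $g$ to be the standard inner product on the second summand. On that summand, $F$ differs from $F_0$ by a finite rank operator vanishing near $M_0$. So Lemma~\ref{lem:lift} gives an involution $G$ such that $G-F$ is locally compact and zero over $M_0$.

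Using a partition of unity, approximate $G-F$ by a locally finite sum
\[
B_1=\sum_iv_i\,g(w_i,-),\qquad v_i,w_i\in\cS\ \text{ supported in }M\setminus M_0,
\]
with $\|G-F-B_1\|<1$ at each point. By averaging and symmetrizing, we may assume that $B_1$ is odd, symmetric and Clifford linear. Then $F+B_1$ is invertible on each fiber of $\cH$.

By Lemma~\ref{lem:form}(3), near each point there is a $\lambda$ with $p_\lambda\chi=\chi$ and $p_\lambda B_1=B_1=B_1p_\lambda$. Near $M_0$ we may take $\lambda=0$. Hence there is a second cutoff operator $\chi'$ with
\[
\chi'\chi=\chi,\qquad\chi'B_1=B_1=B_1\chi'.
\]
Put
\[
D'=(1-\chi')D+F\chi'+B_1.
\]
Locally $D'-D$ is a smooth endomorphism of some $V^{<\lambda}$, extended by zero on $\ker p_\lambda$. It lifts to an endomorphism of the locally free module $P_\lambda\V$. Patching and averaging the lifts gives an odd finite rank module map $B$ that induces $D'-D$ on the fibers and vanishes near $M_0$. In the positive case we take $B=D'-D$, which is symmetric.

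By Proposition~\ref{prop:split}, it remains to show that every eigenvalue of $D_m'$ has a square with positive real part. The operator $D'_m$ preserves the eigenspaces of $\chi'$ on $V_m$. We consider the eigenspace on which $\chi'=c$.

If $c=0$, this space is $\ker p_\lambda$ for some $\lambda\ge0$, and $D'=D$ on it. The claim follows.

If $0<c<1$, then $\chi$ and $B_1$ vanish on the eigenspace. So $D$ has positive energies there, and $D'=(1-c)D+c\,\sgn(D)$. The eigenvalues of $D'$ are $\pm((1-c)\mu+c)$, with $|\arg\mu|<\pi/4$. The claim follows because this sector is convex.

If $c=1$, the eigenspace is finite-dimensional and $D'=F+B_1$ on it. The null space of $g$ is invariant, and $B_1$ vanishes on it. So does $\chi$, by (1) and (2) of Lemma~\ref{lem:form}. Hence $(D')^2=1$ on the null space. The quotient by the null space embeds in $\cH_m$, where $F+B_1$ is symmetric and injective. So all eigenvalues are real and nonzero.
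\ep

\section{The differential index}\label{sec:diff}

We use the following properties of differential $\KO$-theory \cite{HS,BS10,BEb}. There is a natural exact sequence
\begin{equation}\label{eq:exact}
\KO^{n-1}(M)\xrightarrow{\Ph}\Omega^{\langle n-1\rangle}(M)/{\rm im}\,d\xrightarrow{\ \iota\ }\dKO^n(M)\longrightarrow\KO^n(M)\longrightarrow0.
\end{equation}
The curvature of a class is a closed form representing its Pontryagin character, and ${\rm curv}\circ\iota=d$. A class $x\in\dKO^n(M\times\R)$ satisfies the homotopy formula
\begin{equation}\label{eq:homotopy}
x|_{M\times\{s_1\}}-x|_{M\times\{s_0\}}=\iota\Big(\int_{s_0}^{s_1}{\rm curv}(x)\Big).
\end{equation}
We absorb the usual constants into the Pontryagin character, so that it is represented by the forms $\sTr_n\,e^{-\A^2}$ of Dirac families. On $\KO^{n-1}$ it is defined by suspension and integration over the circle.

\subsection{Dirac operators on a sphere}\label{sec:Dirac}

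Fix $k\ge2$ with $k\equiv-n$ mod $8$. Let $W\to M\times S^k$ be a graded real vector bundle with a metric and a metric connection. Assume that its class vanishes on $M\times\{{\rm pt}\}$.

The Bismut superconnection of the Clifford linear Dirac operators on the round sphere, twisted by $W$, has a smooth family of heat kernels \cite[Chapter~9]{BGV}. Expanding these kernels as in Proposition~\ref{prop:restrict} shows that the heat operators are nuclear. A Morita equivalence between $\Cl_{-k}$ and $\Cl_n$ then gives a positive object $E_W\in\Rep^n(M)$.

By the families index theorem \cite{AS}, the map $[W]\mapsto\Ind(E_W)$ is the suspension isomorphism
\begin{equation}\label{eq:suspension}
\ker\big(\KO^0(M\times S^k)\to\KO^0(M)\big)\cong\KO^{-k}(M)\cong\KO^n(M).
\end{equation}
The noncompact case follows from the compact one by naturality. Indeed, on each component of $M$, any class is pulled back from a compact manifold with boundary that thickens a finite skeleton of the classifying space. Since $M$ is finite-dimensional, every class on the left comes from a bundle $W$, and bundles with equal classes are stably isomorphic.

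The differential analytic index $\widehat\pi_!(W^{\rm ev})-\widehat\pi_!(W^{\rm odd})$ of \cite[Theorem~1.3]{BEb} refines $\Ind(E_W)$ and has curvature $\lim_{t\to0}Z_t(E_W)$. The transgression form $\beta_t$ of the Bismut superconnection is integrable at $t=0$; see \cite[Theorem~10.32]{BGV}, and \cite{BF} for odd $k$. Put
\[
x(W)=\widehat\pi_!(W^{\rm ev})-\widehat\pi_!(W^{\rm odd})-\iota\Big(\int_0^1\beta_t\,dt\Big).
\]
This class is natural and additive, satisfies $x(\Pi W)=-x(W)$, refines $\Ind(E_W)$, and has curvature $\Ph(E_W)$. We use no other properties of it. Condition (3) of Theorem~\ref{thm:index} means that $\Index(E_W)=x(W)$.

\subsection{Stable concordances and their Chern--Simons forms}

Stable concordances can be reversed and summed. They can also be concatenated, after adding constant massive summands so that their ends match. The form \eqref{eq:cs} changes sign under reversal and is additive under the other two operations. By Stokes' theorem, $d\,\cs(C)=\Ph(E_1)-\Ph(E_0)$.

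\begin{lem}\label{lem:connect}
If $\Ind(E_0)=\Ind(E_1)$, then there is a stable concordance from $E_0$ to $E_1$. It can be chosen positive if $E_0$ and $E_1$ are positive.
\end{lem}

\bp
By Example~\ref{ex:double}, $E_0\oplus\Pi E_0$ is concordant to a massive $N'$. So $E_1\oplus\Pi E_0$ has index zero. By Proposition~\ref{prop:mass}, $E_1\oplus\Pi E_0\oplus N_\infty$ is concordant to a massive $N$. Therefore $E_0\oplus N$ is concordant to $E_1\oplus N'\oplus N_\infty$.
\ep

\begin{prop}\label{prop:periods}
The Chern--Simons forms of the stable concordances from $E$ to itself are exactly the elements of $\Ph(\KO^{n-1}(M))$. If $E$ is positive, each of them comes from a positive stable concordance.
\end{prop}

\bp
A stable concordance from $0$ to $0$ is a concordance with massive ends. It has a relative index in
\[
\KO^n\big(M\times\R,\,M\times\{|s|\ge R\}\big)=\KO^{n-1}(M).
\]
For each $y$ in this group we first construct a positive such concordance $C_y$, with relative index $y$ and $\cs(C_y)=\Ph(y)$.

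Let $\Delta\subset S^1$ be a closed arc. Then $y$ defines an absolute class through the split injection
\[
\KO^{n-1}(M)=\KO^n(M\times S^1,M\times\Delta)\longrightarrow\KO^n(M\times S^1).
\]
By \eqref{eq:suspension}, this class is the index of some $E_W$ over $M\times S^1$. After pulling back along a degree one map of the circle, we may assume that over a larger arc $E_W$ is pulled back from a representation $E'$ on $M$. Note that $\Ind(E')=0$.

Add the pullback of $\Pi E'$. Then turn on a mass term supported over the larger arc, so that the result is massive and constant in the circle direction near $M\times\Delta$. These steps change neither the absolute index nor $\int_{S^1}\Ph$. So the relative index is $y$, and the integral represents $\Ph(y)$. Cutting the circle inside $\Delta$ gives $C_y$; the eta forms of its two ends cancel. Adding the constant concordance of $E$ to $C_y$ shows that every element of $\Ph(\KO^{n-1}(M))$ occurs.

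Conversely, let $C$ be a stable concordance from $E$ to $E$. Add $\Pi E$ and turn on a mass term at both ends. By Example~\ref{ex:double}, this does not change $\cs(C)$, so we may assume that $E=0$. Let $y$ be the relative index of $C$. Then $C\oplus C_{-y}$ has relative index zero. By Proposition~\ref{prop:mass}, there is a finite rank $B$, vanishing at the ends, such that
\[
C'=(C\oplus C_{-y}\oplus N_\infty)+B
\]
is massive on all of $M\times\R$. Apply Stokes' theorem to the concordance of Lemma~\ref{lem:perturb}. It shows that adding $B$ changes $\Ph$ by the differential of a form vanishing at the ends. Hence $\cs(C')=\cs(C)-\Ph(y)$.

On the other hand, $\Ph(C')=d\eta(C')$. By Stokes' theorem and the naturality of $\eta$, we get $\cs(C')=0$. Thus $\cs(C)=\Ph(y)$.
\ep

\subsection{Proof of Theorems~\ref{thm:index} and~\ref{thm:complete}}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
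If $\Ind(E_0)=\Ind(E_1)$, choose a stable concordance $C$ from $E_0$ to $E_1$, and put $\delta(E_0,E_1)=\iota(\cs(C))$. By Proposition~\ref{prop:periods} and \eqref{eq:exact}, this is independent of $C$. It is natural and additive, and it satisfies $\delta(E_0,E_2)=\delta(E_0,E_1)+\delta(E_1,E_2)$.

Given $E$, use \eqref{eq:suspension} to choose $W$ with $\Ind(E_W)=\Ind(E)$, and define
\begin{equation}\label{eq:defIndex}
\Index(E)=x(W)+\delta(E_W,E).
\end{equation}
To see that this is well defined, we must show for a second choice $W'$ that
\[
x(W')-x(W)=\delta(E_W,E_{W'}).
\]
By Example~\ref{ex:double}, neither side changes if we add a bundle of the form $W_1\oplus\Pi W_1$ to $W$ or to $W'$. Since $[W]=[W']$, we may therefore assume that $W$ and $W'$ are isomorphic as graded bundles. A path between their metrics and connections gives a bundle $\widetilde W$ over $M\times\R\times S^k$. Then $E_{\widetilde W}$ is a concordance, and the desired equality is \eqref{eq:homotopy} applied to $x(\widetilde W)$.

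The map \eqref{eq:defIndex} is natural and additive, refines $\Ind$, and satisfies (3). For every stable concordance $C$ from $E_0$ to $E_1$ it satisfies
\begin{equation}\label{eq:variation}
\Index(E_1)-\Index(E_0)=\iota(\cs(C)).
\end{equation}
Property (1) follows from $d\,\cs(C)=\Ph(E)-\Ph(E_W)$. If $E$ is massive, its constant concordance is a stable concordance from $0$ to $E$ with $N_0=E$ and $N_1=0$. Its Chern--Simons form is $\eta(E)$, which proves (2).

Finally, any natural additive map with properties (1) and (2) satisfies \eqref{eq:variation}, by \eqref{eq:homotopy}. Together with (3), this forces \eqref{eq:defIndex}.
\end{proof}

\begin{rmk}
The uniqueness argument also works within the positive representations. So $\Index$ extends any natural, additive index bundle construction on positive representations that is normalized by (1)--(3).
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
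By \eqref{eq:variation}, a stable concordance with exact Chern--Simons form preserves the index. Conversely, suppose that $\Index(E_0)=\Index(E_1)$. Lemma~\ref{lem:connect} gives a stable concordance $C$, and $\iota(\cs(C))=0$. By \eqref{eq:exact} and Proposition~\ref{prop:periods}, we can cancel $\cs(C)$ by concatenating with a stable concordance from $E_1$ to itself. Both steps preserve positivity.

The indices of positive representations form a subgroup of $\dKO^n(M)$, since $\Index(\Pi E)=-\Index(E)$. This subgroup surjects onto $\KO^n(M)$ by \eqref{eq:suspension}. It remains to show that it contains $\iota(\omega)$ for every form $\omega$ of degree $j\equiv n-1$ mod $4$. We use descending induction on $j$, in the spirit of \cite[Proposition~2.6]{SS}. By \eqref{eq:variation}, it suffices to find a positive concordance whose Chern--Simons form is $\omega$ plus terms of higher degree.

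Let $S$ be as in Example~\ref{ex:N}, and put $J=2^{|n|/2}\varepsilon\Gamma$. This operator is orthogonal and Clifford linear of parity $n$, and
\[
J^2=(-1)^{n(n-1)/2}=(-1)^{j(j+1)/2}.
\]
In particular $\sTr_n(J)=2^{-|n|/2}\,{\rm Tr}(J^2)\ne0$. Moreover $J$ is symmetric if $j\equiv0,3$ and skew if $j\equiv1,2$ mod $4$. Let $\psi(s)$ be a smooth step function from $0$ to $1$.

If $j\ge1$, take the self-adjoint superconnection $d+\psi\omega J$ on the trivial bundle $S$ over $M\times\R$. Its square is $d(\psi\omega)J+(\psi\omega J)^2$. The second term vanishes if $j=1$, and has degree $2j>j+1$ otherwise. So the Chern--Simons form is $\pm\sTr_n(J)\,\omega$ plus terms of higher degree. Rescaling $\omega$ gives the required concordance.

If $j=0$, then $J$ is an odd symmetric involution. Over $\R$ take the bundle of rapidly decreasing sequences $(v_l)_{l\in\Z}$ in $S$, with $\A=d+{\rm diag}((x-l)J)$. Its heat operators are ${\rm diag}\big(e^{-t(x-l)^2}(1-t\,dx\,J)\big)$, so this is a positive representation. Its partition function is
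\[
Z_1=\pm\sTr_n(J)\sum_{l\in\Z}e^{-(x-l)^2}\,dx=dh,
\]
where $h$ is a diffeomorphism of $\R$. Pull the representation back along $(m,s)\mapsto h^{-1}(\psi(s)\omega(m))$. The result is a concordance with $\Ph=d(\psi\omega)$, and hence with Chern--Simons form $\omega$.
\end{proof}

\end{document}
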